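\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\CC}{\boldsymbol{C}}
\newcommand{\Bt}{\widetilde{\boldsymbol{B}}}
\newcommand{\Ct}{\widetilde{\boldsymbol{C}}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\bt}{\widetilde{b}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\hh}{\mathcal{H}^{N-1}}
\newcommand{\Leb}[1]{\mathcal{L}^{#1}}
\newcommand{\DM}{\mathcal{DM}^{\infty}_{\rm loc}}
\newcommand{\BV}{BV_{\rm loc}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pscal}[2]{\left\langle #1,\,#2\right\rangle}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
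\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}

\title[The chain rule for divergences with Lipschitz dependence]
{On the chain rule for divergences\\ with Lipschitz dependence\\ and vector-valued $BV$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the distributional divergence of $\vv(x)=\B(x,u(x))$, where $u$ is a vector-valued function of bounded variation, $\B$ is bounded and Lipschitz continuous in the second variable, and the measures $\Div_x\B(\cdot,z)$ are dominated by a single Radon measure. The last two conditions are necessary for the natural estimate on $\Div\vv$. We deduce a nonautonomous version of the Ambrosio--Dal Maso theorem for $BV$ dependence on $x$, and we show that its pointwise form fails for divergence--measure fields. As an application, we prove $L^1$ contraction for $BV$ entropy solutions of conservation laws whose flux need not have strong traces.
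\end{abstract}

\maketitle

\section{Introduction}

Chain rules for compositions $\vv(x)=\B(x,u(x))$ in which both $\B$ and $u$ are irregular enter the study of lower semicontinuity of integral functionals (see \cite{DCL,DCFV}) and of conservation laws
\begin{equation}\label{f:cl}
u_t+\Div\B(x,u)=0
\end{equation}
with discontinuous flux (see \cite{CDD,CDDG}). In these problems only $\Div\vv$ is needed, so one would like to control only the divergence of $\B(\cdot,z)$.

We begin with what is known for the full derivative. If $\B$ does not depend on $x$ and $u\in BV(\Omega;\R^h)$, the formula is due to Vol'pert \cite{Vol} for $\B$ of class $C^1$, and to Ambrosio and Dal Maso \cite{ADM} for $\B$ Lipschitz. In the second case the main point is that $\B$ is differentiable along certain affine spaces determined by $u$. When $\B(\cdot,z)$ has bounded variation, there are formulas for scalar $u$ and Lipschitz dependence on $z$ (see \cite{DCFV,DC}), and for vector-valued $u$ and $C^1$ dependence on $z$ (see \cite{ACDD}).

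For the divergence, De Cicco and Leoni \cite{DCL} treated $u\in W^{1,1}(\Omega;\R^h)$ and $\Div_x\B(\cdot,z)\in L^1$. The case in which $u\in BV$ and $\Div_x\B(\cdot,z)$ is a measure was considered by Crasta and De Cicco in \cite{CD17}, assuming among other things that $\partial_z\B$ has strong traces on a rectifiable singular set. They removed that assumption in \cite{CD19}. The Cantor part was then represented in \cite{CD22} and, in the most general form known to us, by Crasta, De Cicco and Malusa in \cite{CDM}. These four papers share three restrictions: $u$ is scalar, $\B(x,\cdot)$ is of class $C^1$, and the divergences of the \emph{derivatives} $\partial_z\B(\cdot,z)$ are dominated by a Radon measure.

The purpose of this paper is to remove all three. We take $u\in\BV(\Omega;\R^h)$, $h\geq1$, and a bounded field $\B$ such that
\begin{equation}\label{f:hyp}
|\B(x,z)-\B(x,w)|\leq L|z-w|,\qquad |\Div_x\B(\cdot,z)|\leq\sigma
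\end{equation}
for a constant $L$ and a Radon measure $\sigma$. In Theorem~\ref{t:main} we prove that
\begin{equation}\label{f:est}
|\Div\vv|\leq\sigma+\sqrt N\,L\,|Du|,
\end{equation}
and we compute $\Div\vv$. Conversely, an estimate of this form for all $u$ implies \eqref{f:hyp}.

The formula is simplest when the density $F(x,z)$ of $\Div_x\B(\cdot,z)$ with respect to $\sigma$ is continuous in $z$. (In the four papers above it is Lipschitz continuous.) Writing $Du=M|Du|$, we obtain in Theorem~\ref{t:tang}
\begin{equation}\label{f:intro}
\Div\vv=F(x,\ut)\,\sigma\res(\Omega\setminus S_u)+T\,|\Dt u|
+\big[\beta^+(x,u^+)-\beta^-(x,u^-)\big]\,\hh\res J_u .
\end{equation}
Here $\beta^\pm(\cdot,z)$ are the weak normal traces of $\B(\cdot,z)$, and $T$ is the weak$^*$ limit as $\delta\to0$ of
\begin{equation}\label{f:Tdelta}
T_\delta(x):=\frac{1}{\omega_N\delta}\int_{S^{N-1}}
\pscal{\Bt(x,\ut(x)+\delta M(x)y)}{y}d\hh(y),
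\end{equation}
where $\Bt$ is a suitable representative of $\B$. Thus $T$ is the divergence of $\Bt(x,\cdot)$ along the affine spaces of Ambrosio and Dal Maso, computed as a flux through small spheres. It reduces to the classical term $\tr(\nabla_z\Bt(x,\ut)M)$ wherever $\Bt(x,\cdot)$ is differentiable at $\ut(x)$.

The weak$^*$ limit cannot be replaced by a pointwise one. Example~\ref{e:no} gives a Lipschitz field with $\Div_x\B=0$ and a linear $u$ for which $T_\delta(x)$ fails to converge at almost every $x$. The situation is different if the whole gradient $D_x\B(\cdot,z)$ is a measure with density continuous in $z$. In that case Theorem~\ref{t:BV} gives pointwise tangential differentiability, which extends the formulas of both \cite{ADM} and \cite{ACDD}.

Our proof uses the regularization in $x$ of \cite{DCFV,CD19} together with a regularization in $z$, in the spirit of \cite{DCL}. Estimate \eqref{f:est} makes the density of $\Div\vv$ weakly$^*$ continuous with respect to $\B$. We exploit this continuity for approximations of $\B$ adapted to the direction of $Du$, and we need neither the coarea formula nor slicing. A related closability argument is used by Brena and Gigli \cite{BG} in their proof of the autonomous theorem.

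\medskip
The paper is organized as follows. Section~\ref{s:known} fixes the notation and recalls the two results closest to ours. Section~\ref{s:div} contains the chain rule for divergence--measure fields and the discussion of its sharpness. Section~\ref{s:BV} deals with $BV$ dependence on $x$. In Section~\ref{s:cons} we extend the uniqueness theorem of \cite{CD17} for \eqref{f:cl} to all fluxes satisfying \eqref{f:hyp}.

\section{Known nonautonomous chain rules for $u\in BV$}\label{s:known}

Throughout, $\Omega\subset\R^N$ is open, $\omega_N$ is the volume of the unit ball, and matrices carry the Euclidean norm. We follow \cite[Chapter 3]{AFP}. For $u\in\BV(\Omega;\R^h)$, the approximate limit $\ut$ is defined outside $S_u$, the jump set $J_u$ is countably $\hh$--rectifiable, and $\hh(S_u\setminus J_u)=0$. The diffuse part $\Dt u=Du\res(\Omega\setminus S_u)$ vanishes on sets which are $\sigma$--finite for $\hh$.

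If $\Sigma$ is a countably $\hh$--rectifiable set oriented by $\nu$, we put
\[
B_r^\pm(x):=\{y\in B_r(x):\ \pm\pscal{y-x}{\nu(x)}>0\}.
\]
For $\hh$--a.e.\ $x\in\Sigma$ there are traces $u^\pm(x)$ such that the mean of $|u-u^\pm(x)|$ on $B_r^\pm(x)$ tends to zero, and $Du\res\Sigma=(u^+-u^-)\otimes\nu\,\hh\res\Sigma$ (see \cite[Theorem~3.77]{AFP}). We shall also use the locality property \cite[Proposition~3.92, Remark~3.93]{AFP}:
\begin{equation}\label{f:loc}
Du=Dw\quad\text{on }\{x\notin S_u\cup S_w:\ \ut(x)=\widetilde w(x)\}.
\end{equation}
The two results below are recalled only for comparison.

\subsection{The scalar case}

\begin{theorem}[$\mathcal{DM}^\infty$-dependence, see \cite{CD19,CDM}]\label{t:CD}
Let $\boldsymbol b\colon\Omega\times\R\to\R^N$ be a bounded Borel function, continuous in $t$ for a.e.\ $x$. Assume that each $\Div_x\boldsymbol b(\cdot,t)$ is a finite measure and that $\sigma:=\bigvee_t|\Div_x\boldsymbol b(\cdot,t)|$ is a Radon measure. Put $\B(x,t):=\int_0^t\boldsymbol b(x,s)\,ds$ and write $\Div_x\B(\cdot,t)=F(\cdot,t)\sigma$. Then, for $u\in BV(\Omega)\cap L^\infty(\Omega)$,
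\[
\Div[\B(\cdot,u)]=\tfrac12\big[F(x,u^+)+F(x,u^-)\big]\sigma+(\boldsymbol b(\cdot,u),Du),
\]
where $u^\pm=\ut$ outside $S_u$ and the last term is a measure absolutely continuous with respect to $|Du|$.
\end{theorem}

In \cite{CDM} the diffuse part of $(\boldsymbol b(\cdot,u),Du)$ is expressed through the normal traces of $\boldsymbol b$ on the level sets of $u$. That description complements \eqref{f:Tdelta}. It is not available under \eqref{f:hyp}, where $\partial_t\B$ need not be a divergence--measure field.

\subsection{The vectorial case}

In \cite{ACDD} the derivative of $b(x,u(x))$ is computed for $u\in\BV(\R^N;\R^h)$ under the following assumptions.
\begin{enumerate}
\item[(H1)] $b(x,\cdot)$ is $C^1$, with gradient bounded uniformly in $x$.
\item[(H2)] On compact sets, $\nabla_zb(x,\cdot)$ has a modulus of continuity independent of $x$.
\item[(H3)] For $z,w$ in a compact set $H$ one has $|\Dt_xb(\cdot,z)-\Dt_xb(\cdot,w)|\leq\omega_H(|z-w|)\lambda_H$, with $\omega_H$ a modulus of continuity and $\lambda_H$ a Radon measure.
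\item[(H4)] $b(\cdot,z)\in\BV$ for every $z$, and $\bigvee_z|D_xb(\cdot,z)|$ is a Radon measure.
\end{enumerate}
The result is formula \eqref{f:BV} below, with $p=M^{T}\nabla_z\bt(x,\ut)$.

\section{The chain rule for divergence--measure fields}\label{s:div}

\subsection{Divergence--measure fields}

Let $\DM(\Omega)$ be the space of fields $\A\in L^\infty_{\rm loc}(\Omega;\R^N)$ whose divergence is a Radon measure. This measure vanishes on $\hh$--negligible sets by \cite[Proposition~3.1]{CF}. If $\Sigma\subset\Omega$ is an oriented countably $\hh$--rectifiable set, then the limits
\begin{equation}\label{f:trace}
\Tr^\pm(\A,\Sigma)(x)=\pm\lim_{r\to0}\frac{N}{\omega_{N-1}r^N}
\int_{B_r^\pm(x)}\pscal{\A(y)}{\frac{y-x}{|y-x|}}dy
\end{equation}
exist for $\hh$--a.e.\ $x\in\Sigma$. They are the weak normal traces of $\A$, and
\begin{equation}\label{f:jump}
\Div\A\res\Sigma=\big[\Tr^+(\A,\Sigma)-\Tr^-(\A,\Sigma)\big]\,\hh\res\Sigma
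\end{equation}
(see \cite[Propositions 3.2 and 3.4]{ACM}, \cite[Theorem 4.4]{Sil}, and also \cite{CCDM}).

\begin{lemma}\label{l:weak}
Let $\A_n\to\A$ in $L^1_{\rm loc}(\Omega;\R^N)$, and let $|\Div\A_n|\leq\lambda$ for a Radon measure $\lambda$. Then $|\Div\A|\leq\lambda$. If $\mu$ is a Radon measure with $\lambda\leq C\mu$, the densities of $\Div\A_n$ with respect to $\mu$ converge weakly$^*$ in $L^\infty(\mu)$ to that of $\Div\A$. The same holds for gradients of scalar functions.
\end{lemma}

\begin{proof}
The bound passes to distributional limits. The densities are bounded in $L^\infty(\mu)$ and converge when tested with $C^1_c(\Omega)$, which is dense in $L^1(\mu)$.
\end{proof}

\subsection{Assumptions on the vector field $\B$}

Let $\B\colon\Omega\times\R^h\to\R^N$ be a bounded Borel function such that:
\begin{enumerate}
\item[(i)] $|\B(x,z)-\B(x,w)|\leq L|z-w|$ for all $x\in\Omega$ and $z,w\in\R^h$;
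\item[(ii)] there is a positive Radon measure $\sigma$ with $|\Div_x\B(\cdot,z)|\leq\sigma$ for all $z\in\R^h$.
\end{enumerate}
We always assume that $\sigma$ vanishes on $\hh$--negligible sets. This is no restriction, since $\sigma$ can be replaced by $\bigvee_z|\Div_x\B(\cdot,z)|$.

\begin{remark}\label{r:local}
It suffices that (i) hold for a.e.\ $x$. If $u$ is locally bounded, it also suffices that boundedness, (i) and (ii) hold on compact subsets of $\Omega\times\R^h$: one localizes in $x$ and replaces $z$ by its projection onto a large ball. In this form the assumptions cover the fields of \cite{CD17} and of Theorem~\ref{t:CD}.
\end{remark}

For $\phi\in C_c^1(\Omega\times\R^h)$, (ii) gives $|\iint\pscal{\B}{\nabla_x\phi}dx\,dz|\leq\iint|\phi|\,d\sigma\,dz$. Hence there is a Borel function $F$, with $|F|\leq1$ and unique up to $\sigma\otimes\Leb h$--negligible sets, such that $\Div_x\B=F\,\sigma\otimes\Leb h$. Testing with a countable family of products, we see that
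\begin{equation}\label{f:F}
\Div_x\B(\cdot,z)=F(\cdot,z)\,\sigma\qquad\text{for $\Leb h$--a.e.\ }z .
\end{equation}

Given $\Sigma$, we denote by $\beta^\pm(x,z)$ the limits \eqref{f:trace} for $\A=\B(\cdot,z)$. For $\hh$--a.e.\ $x\in\Sigma$ they exist for all $z\in\Q^h$. By (i) they then exist for all $z\in\R^h$, and they are Lipschitz continuous in $z$.

Since $|Du|$ may be singular, we need to choose a representative of $\B$. Extend $\B$ by zero outside $\Omega$ and put $\B_\eps(\cdot,z):=\rho_\eps*\B(\cdot,z)$, where $\rho\geq0$ is a radial mollifier supported in the unit ball.

\begin{definition}\label{d:rep}
Let $\lambda$ be a positive Radon measure on $\Omega$. A \emph{$\lambda$--representative} of $\B$ is a bounded Borel function $\Bt$ satisfying {\rm(i)} such that, along some sequence $\eps_k\to0$,
\[
\B_{\eps_k}(\cdot,z)\overset{*}{\rightharpoonup}\Bt(\cdot,z)\quad\text{in }L^\infty(\lambda),\qquad\text{for every }z\in\R^h .
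\]
\end{definition}

A $\lambda$--representative is also a $\lambda'$--representative for every Radon measure $\lambda'\ll\lambda$.

\subsection{Preliminary results}

\begin{lemma}\label{l:rep}
A $\lambda$--representative exists, and every such $\Bt$ has the following properties.
\begin{enumerate}
\item[(a)] Let $E$ be a Borel set on which $\B_\eps(\cdot,z)$ converges pointwise for every $z$. Then $\Bt(x,\cdot)=\lim_\eps\B_\eps(x,\cdot)$ for $\lambda$--a.e.\ $x\in E$. In particular, $\Bt(x,\cdot)=\B(x,\cdot)$ almost everywhere with respect to the absolutely continuous part of $\lambda$.
\item[(b)] If $\nabla_z\B(x,\cdot)$ exists and has a modulus of continuity $\omega$ independent of $x$, then $\Bt(x,\cdot)$ is $C^1$ for $\lambda$--a.e.\ $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
A diagonal argument gives weak$^*$ limits for $z\in\Q^h$. Outside a $\lambda$--null set, on which we redefine them to be zero, they satisfy (i) and the same bound as $\B$. Extend them to $\R^h$ by continuity. Since the $\B_\eps$ satisfy (i), the convergence holds for every $z$.

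The first part of (a) follows from dominated convergence for $z\in\Q^h$, and then from (i). For the second part, a common Lebesgue point of the fields $\B(\cdot,z)$, $z\in\Q^h$, is a Lebesgue point for every $z$.

For (b), pass to a subsequence along which $\nabla_z\B_{\eps_k}(\cdot,z)\overset{*}{\rightharpoonup}P(\cdot,z)$ for all $z\in\Q^h$. Convex inequalities are preserved by weak$^*$ limits. Hence, for $\lambda$--a.e.\ $x$ and all $z,w\in\Q^h$, we have $|P(x,z)-P(x,w)|\leq\omega(|z-w|)$ and
\[
|\Bt(x,w)-\Bt(x,z)-P(x,z)(w-z)|\leq|w-z|\,\omega(|w-z|).
\]
These inequalities extend by continuity, and (b) follows.
\end{proof}

For a compactly supported probability measure $\pi$ on $\R^h$ we set
\[
\B^\pi(x,z):=\int\B(x,z+a)\,d\pi(a),
\]
and we define $F^\pi$ and $\Bt^\pi$ in the same way. By Fubini's theorem and dominated convergence, $\B^\pi$ satisfies (i) and (ii) with the same $L$ and $\sigma$, its density in the sense of \eqref{f:F} is $F^\pi$, and $\Bt^\pi$ is a $\lambda$--representative of it.

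By a \emph{kernel} we mean a function $\kappa\in C_c^\infty(\R^h)$ with $\kappa\geq0$ and $\int\kappa=1$. We identify it with the measure $\kappa\Leb h$.

From now on $u\in\BV(\Omega;\R^h)$ is fixed, $Du=M|Du|$ with $M$ a Borel field of $h\times N$ matrices of norm one, and $\Bt$ is a $|Du|$--representative of $\B$.

\begin{proposition}\label{p:smooth}
For every kernel $\kappa$ we have $|\Div[\B^\kappa(\cdot,u)]|\leq\sigma+\sqrt NL|Du|$ and
\begin{equation}\label{f:smooth}
\Div[\B^\kappa(\cdot,u)]=F^\kappa(x,\ut)\,\sigma+\tr\big(\nabla_z\Bt^\kappa(x,\ut)M\big)|Du|
\qquad\text{on }\Omega\setminus S_u .
\end{equation}
\end{proposition}

\begin{proof}
Write $\CC:=\B^\kappa$ and $f:=F^\kappa$. The function $f$ is Lipschitz in $z$ uniformly in $x$, and $|f|\leq1$. The identity $\Div_x\CC(\cdot,z)=f(\cdot,z)\sigma$ holds for every $z$, since both sides are continuous in $z$ as distributions. The field $\CC_\eps$ is smooth in $(x,z)$ with bounded derivatives. Vol'pert's chain rule \cite[Theorem~3.96]{AFP}, applied to $x\mapsto(x,u(x))$, gives
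\begin{equation}\label{f:volpert}
\begin{split}
\Div[\CC_\eps(\cdot,u)]={}&(\Div_x\CC_\eps)(x,u)\,\Leb N+\tr\big(\nabla_z\CC_\eps(x,\ut)M\big)|\Dt u|\\
&+\pscal{\CC_\eps(x,u^+)-\CC_\eps(x,u^-)}{\nu_u}\hh\res J_u .
\end{split}
\end{equation}
We test with $\phi\in C_c^1(\Omega)$ and let $\eps=\eps_k\to0$. For a.e.\ $x$ we have $\CC_\eps(x,z)\to\CC(x,z)$ for all $z$. So the left-hand side converges to $\Div[\CC(\cdot,u)]$ in the sense of distributions.

For small $\eps$, the first term on the right gives
\[
\int\Big[\int\rho_\eps(x-y)\,\phi(x)\,f(y,u(x))\,dx\Big]d\sigma(y).
\]
Since $f(y,\cdot)$ is Lipschitz and $\rho$ is radial, the inner integral converges to $\phi(y)g(y)$, where $g(y)=f(y,\ut(y))$ for $y\notin S_u$ and $g(y)=\frac12[f(y,u^+(y))+f(y,u^-(y))]$ for $y\in J_u$. As $\sigma(S_u\setminus J_u)=0$, this term converges to $g\sigma$.

The second term gives
\[
-\int_{\R^h}\Big[\int\phi(x)\pscal{M(x)\B_\eps(x,w)}{\nabla\kappa(w-\ut(x))}d|\Dt u|(x)\Big]dw .
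\]
For each $w$ the inner integral converges to the same expression with $\Bt$ in place of $\B_\eps$. It is dominated by $\|\B\|_\infty\int|\phi|\,|\nabla\kappa(w-\ut)|\,d|\Dt u|$, which is integrable in $w$. Hence this term converges to $\tr(\nabla_z\Bt^\kappa(x,\ut)M)|\Dt u|$, and this measure is bounded by $\sqrt NL|\Dt u|$.

The third term must then converge as well. It is bounded by $L|Du|\res J_u$, and so is its limit. Both assertions follow.
\end{proof}

\subsection{Main result}

Put $\mu:=\sigma+|Du|$, write $\sigma=m\mu$ and $|Du|=s\mu$, and define the bounded Borel function
\begin{equation}\label{f:Theta}
\Theta(x,z):=m(x)F(x,z)+s(x)\tr\big(\nabla_z\Bt(x,z)M(x)\big),
\end{equation}
with $\nabla_z\Bt:=0$ where $\Bt(x,\cdot)$ is not differentiable. By Rademacher's theorem, the $\mu$--density of \eqref{f:smooth} is
\begin{equation}\label{f:dens}
\int\kappa(a)\,\Theta(x,\ut(x)+a)\,da .
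\end{equation}
Given a kernel $\kappa$, a superscript $\delta$ denotes averaging with $\kappa_\delta(a):=\delta^{-h}\kappa(a/\delta)$.

\begin{theorem}[$\mathcal{DM}^\infty$-dependence]\label{t:main}
Let $\B$ satisfy {\rm(i)--(ii)}, let $u\in\BV(\Omega;\R^h)$, and put $\vv(x):=\B(x,u(x))$. Then the following hold.
\begin{enumerate}
\item[(a)] $\vv\in\DM(\Omega)$ and $|\Div\vv|\leq\sigma+\sqrt NL|Du|$.
\item[(b)] On every oriented countably $\hh$--rectifiable set $\Sigma$, and in particular on $J_u$, we have $\Tr^\pm(\vv,\Sigma)=\beta^\pm(x,u^\pm(x))$ and
\[
\Div\vv\res\Sigma=\big[\beta^+(x,u^+)-\beta^-(x,u^-)\big]\,\hh\res\Sigma .
\]
\item[(c)] For every kernel $\kappa$ and every bounded Borel function $\phi$ with compact support which vanishes on $S_u$,
\[
\int\phi\,d\Div\vv=\lim_{\delta\to0}\Big[\int\phi\,F^\delta(x,\ut)\,d\sigma
+\int\phi\,\tr\big(\nabla_z\Bt^\delta(x,\ut)M\big)\,d|Du|\Big].
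\]
\item[(d)] The classical formula holds for almost every translate of $u$. That is, for $\Leb h$--a.e.\ $a$, the map $\Bt(x,\cdot)$ is differentiable at $\ut(x)+a$ for $|\Dt u|$--a.e.\ $x$, and
\[
\Div[\B(\cdot,u+a)]=F(x,\ut+a)\,\sigma+\tr\big(\nabla_z\Bt(x,\ut+a)M\big)|Du|
\quad\text{on }\Omega\setminus S_u .
\]
\end{enumerate}
\end{theorem}

Since $\Div\vv$ does not charge $S_u\setminus J_u$, (b) and (c) determine it completely.

\begin{proof}
\textsl{Step 1.} By (i), $\B^\delta(\cdot,u)\to\vv$ uniformly. Proposition~\ref{p:smooth} and Lemma~\ref{l:weak} give (a), together with the weak$^*$ convergence of the $\mu$--densities. Then (c) follows from \eqref{f:smooth}.

\textsl{Step 2.} Let $x\in\Sigma$ be a point at which $u^\pm(x)$ exist and $\beta^\pm(x,z)$ exist for all $z$. We have
\[
r^{-N}\int_{B_r^\pm(x)}|\vv(y)-\B(y,u^\pm(x))|\,dy\leq Lr^{-N}\int_{B_r^\pm(x)}|u(y)-u^\pm(x)|\,dy\longrightarrow0 .
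\]
So the limits \eqref{f:trace} for $\vv$ equal $\beta^\pm(x,u^\pm(x))$. By (a) we may apply \eqref{f:jump}, and (b) follows.

\textsl{Step 3.} The differentiability claim in (d) follows from the theorems of Rademacher and Fubini. Let $\theta_a$ be the $\mu$--density of $\Div[\B(\cdot,u+a)]$. By (a) and Lemma~\ref{l:weak}, $a\mapsto\theta_a$ is bounded and weakly$^*$ continuous. Since $\B^\kappa(\cdot,u)=\int\kappa(a)\B(\cdot,u+a)\,da$, we have
\[
\int\phi\,d\Div[\B^\kappa(\cdot,u)]=\int\kappa(a)\int\phi\,\theta_a\,d\mu\,da
\]
for $\phi\in C^1_c(\Omega)$, and by density for $\phi\in L^1(\mu)$. Let $\phi$ vanish on $S_u$, and compare with \eqref{f:dens}. Since $\kappa$ is arbitrary,
\[
\int\phi\,\theta_a\,d\mu=\int\phi\,\Theta(x,\ut+a)\,d\mu\qquad\text{for a.e.\ }a.
\]
Letting $\phi$ range over a countable dense subset of $L^1(\mu\res(\Omega\setminus S_u))$ proves (d).
\end{proof}

\begin{corollary}\label{c:bounds}
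Under the assumptions of Theorem~\ref{t:main}:
\begin{enumerate}
\item[(a)] the $\mu$--density $\theta$ of $\Div\vv$ satisfies
\[
\essliminf_{z\to\ut(x)}\Theta(x,z)\leq\theta(x)\leq\esslimsup_{z\to\ut(x)}\Theta(x,z)
\qquad\text{for $\mu$--a.e.\ }x\notin S_u;
\]
\item[(b)] if $w\in\BV(\Omega;\R^h)$, the measures $\Div[\B(\cdot,u)]$ and $\Div[\B(\cdot,w)]$ coincide on $\{x\notin S_u\cup S_w:\ \ut(x)=\widetilde w(x)\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $r>0$. For small $\delta$, the function \eqref{f:dens} with kernel $\kappa_\delta$ is at most $\esssup_{|a|<r}\Theta(x,\ut(x)+a)$. The latter is a Borel function of $x$, being a limit of $L^p$ means up to an additive constant. The inequality passes to the weak$^*$ limit $\theta$, and we let $r\to0$. The lower bound is symmetric.

For (b), apply Theorem~\ref{t:main}(c) to $u$ and to $w$ with the same $(|Du|+|Dw|)$--representative, and use \eqref{f:loc}.
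\end{proof}

The next theorem identifies the two terms of the chain rule separately. It involves $\Bt(x,\cdot)$ only on the affine space $\ut(x)+M(x)\R^N$.

\begin{theorem}[Tangential formula]\label{t:tang}
Under the assumptions of Theorem~\ref{t:main}, let $E\subset\Omega\setminus S_u$ be a Borel set such that, for $\sigma$--a.e.\ $x\in E$, the function $F(x,\cdot)$ has an essential limit at $\ut(x)$. Denote this limit by $F(x,\ut(x))$. Then the functions $T_\delta$ in \eqref{f:Tdelta} converge weakly$^*$ in $L^\infty(|Du|\res E)$ to a function $T$, and
\begin{equation}\label{f:tang}
\Div\vv=F(x,\ut)\,\sigma+T\,|Du|\qquad\text{on }E .
\end{equation}
At $|Du|$--a.e.\ $x\in E$ where $y\mapsto\Bt(x,\ut(x)+M(x)y)$ is differentiable at $0$, the value $T(x)$ is the divergence of this map at $0$.

In particular, if $F$ is continuous in $z$, then \eqref{f:intro} holds.
\end{theorem}

\begin{proof}
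\textsl{Step 1.} For an $h\times N$ matrix $P$, put
\[
T_\delta(x,z,P):=\frac{1}{\omega_N\delta}\int_{S^{N-1}}\pscal{\Bt(x,z+\delta Py)}{y}d\hh(y),
\]
so that $T_\delta(x)=T_\delta(x,\ut(x),M(x))$. This function is continuous in $z$, vanishes for $P=0$, and is $NL$--Lipschitz in $P$. In particular $|T_\delta|\leq NL$.

Fix $P$ and $\delta$, and consider the averaged field
\[
\CC(x,z):=\frac1{\omega_N}\int_{B_1}\B(x,z+\delta Py)\,dy .
\]
Let $\Ct$ and $F_{\CC}$ be the corresponding averages of $\Bt$ and $F$. We claim that
\begin{equation}\label{f:flux}
\tr\big(\nabla_z\Ct(x,z)P\big)=T_\delta(x,z,P)
\end{equation}
whenever $\Ct(x,\cdot)$ is differentiable at $z$. Indeed, $\eta\mapsto\Ct(x,z+\delta P\eta)$ is the mean over $B_1(\eta)$ of the Lipschitz field $y\mapsto\Bt(x,z+\delta Py)$. Its divergence at $\eta=0$ equals $\delta\tr(\nabla_z\Ct(x,z)P)$ by the chain rule, and it equals $\delta T_\delta(x,z,P)$ by the divergence theorem.

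\textsl{Step 2.} For $x\in E$ let
\[
\gamma_\delta(x):=\esssup_{|z-\ut(x)|<\delta(1+|P|)}|F(x,z)-F(x,\ut(x))| .
\]
Then $\gamma_\delta$ is bounded and tends to zero $\sigma$--a.e.\ on $E$. By Fubini's theorem,
\[
|F_{\CC}(x,z)-F(x,\ut(x))|\leq\gamma_\delta(x)\qquad\text{for a.e.\ }z\in B_\delta(\ut(x)).
\]
Let $\Theta_{\CC}$ be the function \eqref{f:Theta} for the field $\CC$. By \eqref{f:flux}, for a.e.\ such $z$,
\[
|\Theta_{\CC}(x,z)-mF(x,\ut)-s\,T_\delta(x,z,P)|\leq m\gamma_\delta+NL\,s\,|M-P| .
\]
We apply Corollary~\ref{c:bounds}(a) to $\CC$, and use the continuity of $T_\delta(x,z,P)$ in $z$ and its Lipschitz continuity in $P$. We find that the $\mu$--density $\theta_\delta$ of $\Div[\CC(\cdot,u)]$ satisfies
\begin{equation}\label{f:key}
|\theta_\delta-mF(x,\ut)-s\,T_\delta|\leq m\gamma_\delta+2NL\,s\,|M-P|\qquad\text{$\mu$--a.e.\ on }E .
\end{equation}

\textsl{Step 3.} As $\delta\to0$, $\CC(\cdot,u)\to\vv$ uniformly. Hence $\theta_\delta\overset{*}{\rightharpoonup}\theta$, by Theorem~\ref{t:main}(a) and Lemma~\ref{l:weak}. Let $T$ be the weak$^*$ limit in $L^\infty(|Du|\res E)$ of a sequence $T_{\delta_j}$ with $\delta_j\to0$. This sequence does not depend on $P$, and \eqref{f:key} gives
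\[
|\theta-mF(x,\ut)-sT|\leq2NL\,s\,|M-P|\qquad\text{$\mu$--a.e.\ on }E .
\]
Taking the infimum over rational matrices $P$ proves \eqref{f:tang}. This identity determines $T$, so the whole family $T_\delta$ converges.

Finally, at a point of differentiability $T_\delta(x)$ converges to the divergence in the statement. By dominated convergence, this limit equals $T$ almost everywhere on the set of such points.
\end{proof}

When the derivative in $z$ exists, no continuity of $F$ is needed.

\begin{corollary}[Differentiable dependence]\label{c:C1}
Under the assumptions of Theorem~\ref{t:main}, suppose that $\Bt(x,\cdot)$ is differentiable at $\ut(x)$ for $|\Dt u|$--a.e.\ $x$. This holds, for instance, in each of the following cases:
\begin{enumerate}
\item[(1)] $\nabla_z\B(x,\cdot)$ has a modulus of continuity independent of $x$;
\item[(2)] $D^cu=0$ and $\B(x,\cdot)$ is differentiable for a.e.\ $x$.
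\end{enumerate}
Then $F^\delta(\cdot,\ut)$ converges weakly$^*$ in $L^\infty(\sigma\res(\Omega\setminus S_u))$ to a function $F_u$ which does not depend on the kernel, and
\[
\begin{split}
\Div\vv={}&F_u\,\sigma\res(\Omega\setminus S_u)+\tr\big(\nabla_z\Bt(x,\ut)\,\Dt u\big)\\
&+\big[\beta^+(x,u^+)-\beta^-(x,u^-)\big]\hh\res J_u .
\end{split}
\]
Moreover, $F_u(x)=F(x,\ut(x))$ for $\sigma$--a.e.\ $x\notin S_u$ such that $\ut(x)$ is a Lebesgue point of $F(x,\cdot)$.
\end{corollary}

\begin{proof}
Cases (1) and (2) follow from Lemma~\ref{l:rep}. At a point of differentiability, $\nabla_z\Bt^\delta(x,\ut(x))\to\nabla_z\Bt(x,\ut(x))$. So the second integral in Theorem~\ref{t:main}(c) converges, and hence so does the first. Since $|F^\delta|\leq1$, this gives $F_u$ and the formula. At the Lebesgue points in the statement, $F^\delta(x,\ut(x))\to F(x,\ut(x))$.
\end{proof}

For $h=1$, case (1) gives the main theorem of \cite{CD17}. Under the hypotheses of that paper $F$ is Lipschitz in $z$, Lemma~\ref{l:rep}(a) identifies $\Bt$, and $\beta^\pm$ are the normal components of the strong traces.

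\begin{remark}
The functions $T_\delta$ do not depend on the choice of $\Bt$, up to $|Du|$--null sets. Reflecting $y$ across $(\ker M(x))^\perp$ in \eqref{f:Tdelta} shows that only $M\Bt$ matters. If $u$ is locally bounded, letting $\eps=\eps_k\to0$ in $\Div(u_i\B_\eps)=u_i\Div_x\B_\eps+\pscal{\B_\eps}{Du_i}$ shows that
\[
(M\Bt(\cdot,z))_i\,|Du|=(\B(\cdot,z),Du_i),
\]
the pairing of Anzellotti \cite{Anz}. The general case follows by truncation. Explicit pointwise formulas for this pairing are given in \cite{CCDM}.

Observe also that the hypothesis of Theorem~\ref{t:tang} is void if $\sigma(E)=0$. For example, if $\sigma\ll\Leb N$, the Cantor part of $\Div\vv$ is always $T|D^cu|$.
\end{remark}

\subsection{Sharpness}

We first show that our assumptions are necessary for an estimate of the form \eqref{f:est}. We do not claim that they are necessary for the mere inclusion $\vv\in\DM$.

\begin{proposition}\label{p:nec}
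Let $\B$ be a bounded Borel function, continuous in $z$ for a.e.\ $x$. Assume that $|\Div[\B(\cdot,u)]|\leq\sigma+\Lambda|Du|$ for a Radon measure $\sigma$, a constant $\Lambda$, and all bounded $u\in\BV(\Omega;\R^h)$. Then {\rm(ii)} holds, and {\rm(i)} holds for a.e.\ $x$ with $L=\Lambda$.
\end{proposition}

\begin{proof}
Constant functions $u$ give (ii). Fix $z,w\in\R^h$ and a unit vector $\nu$. For a.e.\ $t$, the set $\Sigma:=\Omega\cap\{\pscal x\nu=t\}$ is $\sigma$--negligible, and $\hh$--almost all of its points are Lebesgue points of $\B(\cdot,z)$ and $\B(\cdot,w)$. Take $u=z$ on $\{\pscal x\nu>t\}$ and $u=w$ elsewhere. By \eqref{f:trace} and \eqref{f:jump},
\[
|\pscal{\B(x,z)-\B(x,w)}{\nu}|\leq\Lambda|z-w|
\]
holds $\hh$--a.e.\ on $\Sigma$. By Fubini's theorem it holds a.e.\ in $\Omega$. Now let $z,w,\nu$ range over countable dense sets.
\end{proof}

\begin{example}\label{e:split}
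In general only the sum of the two terms in Theorem~\ref{t:main}(c) is independent of the kernel. Let $N=h=1$, $\B(x,z)=\min\{|z-x|,1\}$, $\sigma=\Leb1$ and $u(x)=x$. The two terms have densities $-1$ and $1$ if $\kappa$ is supported in $(0,1)$, and densities $1$ and $-1$ if $\kappa$ is supported in $(-1,0)$.
\end{example}

\begin{example}[Failure of the pointwise formula]\label{e:no}
Let $\Omega=\R^2$, $h=1$, $u(x)=x_1$ and $r_k:=4^{-k}$. Fix a nonzero $g\in C_c^\infty((1,2))$ with $g\geq0$, and put
\[
\B(x,z):=\sum_{k\geq1}r_k\left(\sin\frac{x_2}{r_k}\;g\Big(\frac{z-x_1}{r_k}\Big),\
-\cos\frac{x_2}{r_k}\;g'\Big(\frac{z-x_1}{r_k}\Big)\right).
\]
The summands have disjoint supports and uniformly bounded gradients, and each is divergence free in $x$. So $\B$ is bounded and Lipschitz in $(x,z)$, and we can take $\sigma=0$ and $\Bt=\B$. Since $\vv=0$, Theorem~\ref{t:tang} gives $T_\delta\overset{*}{\rightharpoonup}0$.

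The second component of $\B$ does not contribute to \eqref{f:Tdelta}, by the symmetry $y_2\mapsto-y_2$. Therefore $T_{r_k}(x)=\Phi(4^kx_2)$, where
\[
\Phi(t):=\sum_{n\geq1}c_n\sin(4^nt),\qquad
c_n:=\frac{4^{-n}}{\pi}\int_0^{2\pi}g(4^n\cos\alpha)\cos\alpha\,d\alpha>0 .
\]
The function $\Phi$ is continuous, $2\pi$--periodic and not constant. For a.e.\ $x_2$ the sequence $4^kx_2$ is dense modulo $2\pi$, by Borel's theorem on normal numbers. Thus $T_\delta(x)$ has no limit for a.e.\ $x$. In particular, for a.e.\ $x$ the function $z\mapsto\pscal{\B(x,z)}{\nabla u(x)}$ is not differentiable at $z=u(x)$.
\end{example}

\section{The case of $BV$ dependence}\label{s:BV}

The phenomenon of Example~\ref{e:no} disappears when the whole derivative in $x$, and not only the divergence, depends continuously on $z$. Let $b\colon\Omega\times\R^h\to\R$ be a bounded Borel function satisfying (i) and
\begin{enumerate}
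\item[(ii')] $b(\cdot,z)\in\BV(\Omega)$ for every $z$, and $\sigma:=\bigvee_z|D_xb(\cdot,z)|$ is a Radon measure.
\end{enumerate}
The set $\NN:=\bigcup_{z\in\Q^h}S_{b(\cdot,z)}$ is countably $\hh$--rectifiable. By (i), at every $x\notin\NN$ the approximate limit $\bt(x,z)$ exists for all $z$. Likewise, at $\hh$--a.e.\ point of an oriented rectifiable set the traces $b^\pm(x,z)$ exist for all $z$. We also assume:
\begin{enumerate}
\item[(iii')] there is a Borel function $G\colon\Omega\times\R^h\to\R^N$, continuous in $z$, such that $D_xb(\cdot,z)=G(\cdot,z)\,\sigma$ on $\Omega\setminus\NN$ for every $z$.
\end{enumerate}
We may suppose that $|G|\leq1$. Conditions (i), (ii') and (iii') follow from (H1), (H4) and (H3), respectively. Neither $C^1$ regularity nor (H2) is required.

\begin{theorem}[$BV$-dependence]\label{t:BV}
Let $b$ satisfy {\rm(i), (ii'), (iii')}, and let $u\in\BV(\Omega;\R^h)$. Then, for $|\Dt u|$--a.e.\ $x$, the function
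\[
y\mapsto\bt\big(x,\ut(x)+M(x)y\big)
\]
is differentiable at $y=0$. Denote its gradient by $p(x)$, and put $\Sigma:=J_u\cup\NN$. Then $w:=b(\cdot,u)$ belongs to $\BV(\Omega)$ and
\begin{equation}\label{f:BV}
Dw=G(x,\ut)\,\sigma\res(\Omega\setminus\Sigma)+p\,|\Dt u|
+\big[b^+(x,u^+)-b^-(x,u^-)\big]\nu\,\hh\res\Sigma .
\end{equation}
\end{theorem}

\begin{proof}
\textsl{Step 1.} Let $E:=\Omega\setminus(S_u\cup\NN)$, so that $|\Dt u|=|Du|\res E$. For $y\in\R^N$ with $|y|\leq1$, the field $\B=by$ satisfies (i)--(ii). On $E$ we have $F=\pscal Gy$ and, by Lemma~\ref{l:rep}(a), $\Bt=\bt y$. Apply Theorems~\ref{t:main} and~\ref{t:tang} with $y$ ranging over the coordinate vectors. We obtain that $w\in\BV(\Omega)$ and that \eqref{f:BV} holds for some bounded Borel function $p$. It remains to identify $p$ as a gradient.

\textsl{Step 2.} Fix $y$ as above, $e\in\R^h$ and $\ell\in\R$. For $\tau>0$ define
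\[
b_\tau(x,z):=\min_{0\leq t\leq\tau}\{b(x,z+te)-\ell t\}.
\]
This function is bounded, satisfies (i), and converges uniformly to $b$ as $\tau\to0$. We claim that, for every $z$, we have $|D_xb_\tau(\cdot,z)|\leq\sigma$ and
\begin{equation}\label{f:min}
\pscal{D_xb_\tau(\cdot,z)}{y}\leq\max_{0\leq t\leq\tau}\pscal{G(x,z+te)}{y}\,\sigma
\qquad\text{on }\Omega\setminus\NN .
\end{equation}
Consider first the minimum $f$ of finitely many functions $f_j=b(\cdot,z+t_je)-\ell t_j$, with $t_j\in[0,\tau]$. The set $\Omega\setminus\NN$ splits into Borel sets on each of which $\widetilde f=\widetilde f_j$ for some $j$. On such a set $Df=G(\cdot,z+t_je)\sigma$, by \eqref{f:loc}. On $\NN$ we have $|f^+-f^-|\leq\max_j|f_j^+-f_j^-|$, so $|Df|\leq\sigma$ there too. Thus $f$ satisfies both inequalities.

By (i), $b_\tau(\cdot,z)$ is a uniform limit of such functions $f$, so the claim follows from Lemma~\ref{l:weak}. The same approximation shows that at every $x\notin\NN$ the function $b_\tau(\cdot,z)$ has the approximate limit
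\[
\bt_\tau(x,z)=\min_{0\leq t\leq\tau}\{\bt(x,z+te)-\ell t\}.
\]

\textsl{Step 3.} Put
\[
\partial_e^-(x):=\liminf_{t\downarrow0}\frac{\bt(x,\ut(x)+te)-\bt(x,\ut(x))}{t},
\qquad E':=\{x\in E:\ \partial_e^-(x)<\ell\}.
\]
Let $x\in E'$ and $\tau>0$. Then $\bt_\tau(x,z)<\bt(x,z)$ for $z=\ut(x)$, and hence for all nearby $z$. For these $z$ the minimum is attained at some $t_0>0$. So, for $0<t<t_0$,
\[
\bt_\tau(x,z+te)\leq\bt(x,z+t_0e)-\ell(t_0-t)=\bt_\tau(x,z)+\ell t .
\]
It follows that
\[
\pscal{\nabla_z\bt_\tau(x,z)}{M(x)y}\leq\ell+L|M(x)y-e|\qquad\text{for a.e.\ $z$ near }\ut(x).
\]
We apply Corollary~\ref{c:bounds}(a) to the field $b_\tau y$ and use \eqref{f:min}. The $\mu$--density $\theta_\tau$ of $\Div[b_\tau(\cdot,u)y]$ satisfies
\[
\theta_\tau\leq m\max_{0\leq t\leq\tau}\pscal{G(x,\ut+te)}{y}+s\,\big(\ell+L|My-e|\big)
\qquad\text{$\mu$--a.e.\ on }E'.
\]
By Lemma~\ref{l:weak} and Step 1, as $\tau\to0$ the functions $\theta_\tau$ converge weakly$^*$ on $E$ to $m\pscal{G(x,\ut)}y+s\pscal py$. By (iii') we conclude that
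\begin{equation}\label{f:p}
\pscal py\leq\ell+L|My-e|\qquad\text{$|Du|$--a.e.\ on }E'.
\end{equation}

\textsl{Step 4.} Use \eqref{f:p} for all rational $y$, $e$ and $\ell$. For $|Du|$--a.e.\ $x\in E$ we get
\[
\pscal{p(x)}y\leq\partial_e^-(x)+L|M(x)y-e|
\]
for all rational $e$ and all rational $y$ with $|y|\leq1$. The quantity $\partial_e^-(x)$ is Lipschitz in $e$, so we may let $e\to M(x)y$. Applying the same argument to $-b$ gives the opposite bound for the upper limit. Therefore
\[
\lim_{t\downarrow0}\frac{\bt(x,\ut(x)+tM(x)y)-\bt(x,\ut(x))}{t}=\pscal{p(x)}y
\]
for a dense set of $y$ in the unit ball. These quotients are equi-Lipschitz in $y$, so the convergence is uniform on the unit ball. This is the asserted differentiability.
\end{proof}

For $b$ independent of $x$, this is the theorem of Ambrosio and Dal Maso. The argument does not extend to divergence--measure fields because that class is not stable under componentwise minima.

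\section{Applications to conservation laws}\label{s:cons}

Let $\B\colon\R^N\times\R\to\R^N$ satisfy (i)--(ii) with $h=1$, and consider \eqref{f:cl} in $Q:=(0,T)\times\R^N$. Since solutions are bounded, the assumptions are needed only for $z$ in their range.

The uniqueness theorem of \cite{CD17} requires in addition $C^1$ dependence on $z$, strong traces, a rectifiable singular set of finite measure, the absence of a Cantor part in $\Div_x\partial_z\B$, and Lipschitz dependence on $z$ of its absolutely continuous part. None of these is used here. As in \cite{CDD,CD17}, we consider only $BV$ solutions and do not discuss their existence. For results without the $BV$ restriction, but for more structured fluxes, see \cite{CDDG,Mit}.

\subsection{Uniqueness of entropy solutions}

\begin{definition}[Entropy solutions]\label{d:ent}
A distributional solution
\[
u\in C([0,T];L^1_{\rm loc}(\R^N))\cap L^\infty(Q)\cap\BV(Q)
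\]
of \eqref{f:cl} is an \emph{entropy solution} if it has a Borel representative $\hat u$ such that, for a.e.\ $k\in\R$,
\begin{equation}\label{f:ent}
\begin{split}
\partial_t|u-k|&+\Div\big[\sign(u-k)(\B(x,u)-\B(x,k))\big]\\
&+\sign(\hat u-k)\,\Leb1\otimes\Div_x\B(\cdot,k)\leq0 .
\end{split}
\end{equation}
\end{definition}

The entropy solutions of \cite{CD17} satisfy \eqref{f:ent}. To see this, use the entropies $S(v)=\int\psi(k)|v-k|\,dk$ with $\psi\in C_c(\R)$, $\psi\geq0$.

\begin{theorem}\label{t:contr}
Let $\B$ satisfy {\rm(i)--(ii)}, and let $u_1,u_2$ be entropy solutions. Then, for every $R>0$ and $t\in[0,T]$,
\[
\int_{B_R}|u_1(t,x)-u_2(t,x)|\,dx\leq\int_{B_{R+Lt}}|u_1(0,x)-u_2(0,x)|\,dx .
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{t:contr}}

By Remark~\ref{r:local}, the results of Section~\ref{s:div} apply in $Q$ to the field $\A(t,x,z):=(z,\B(x,z))$. In this subsection $\Div$ is the space-time divergence, so that $\Div[\A(\cdot,u_i)]=0$. By Theorem~\ref{t:main}(a),
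\[
K:=\Div\big[\A(\cdot,u_1\vee u_2)-\A(\cdot,u_1\wedge u_2)\big]
\]
is a Radon measure. The time component of the field in brackets is $|u_1-u_2|$, and its space component is bounded by $L|u_1-u_2|$. It is therefore enough to prove the Kato inequality $K\leq0$. The theorem then follows by testing with Kru\v{z}kov's conical cut-off functions \cite{Kru}.

\medskip\noindent
\textbf{The diffuse part.}
Outside $S_{u_1}\cup S_{u_2}$, the approximate limit of each of the functions $u_1\vee u_2$ and $u_1\wedge u_2$ equals $\ut_1$ or $\ut_2$. By Corollary~\ref{c:bounds}(b), $K$ vanishes there. Hence $K$ is concentrated on $J:=J_{u_1}\cup J_{u_2}$.

\medskip\noindent
\textbf{The jump part.}
Orient $J$. At $\mathcal H^N$--a.e.\ point of $J$, let $\beta^\pm(k)$ be the normal traces of $\A(\cdot,k)$, and put $a_i:=u_i^-$ and $c_i:=u_i^+$. By Theorem~\ref{t:main}(b), the equation gives
\[
q_i:=\beta^-(a_i)=\beta^+(c_i),
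\]
and the density of $K$ with respect to $\mathcal H^N\res J$ is
\begin{equation}\label{f:K}
\big[\sign(c_1-c_2)-\sign(a_1-a_2)\big](q_1-q_2).
\end{equation}

Restrict \eqref{f:ent} to $J$, for $k$ in a countable dense set for which it holds for both solutions. We use Theorem~\ref{t:main}(b) again, together with the continuity of $\beta^\pm$ in $k$. At a.e.\ point of $J$, and for all $k\neq\hat u_i$ strictly between $a_i$ and $c_i$, we obtain
\[
\sign(c_i-a_i)\big(2q_i-\beta^+(k)-\beta^-(k)\big)+\sign(\hat u_i-k)\big(\beta^+(k)-\beta^-(k)\big)\leq0 .
\]
Let $w_i$ be the point of the segment with endpoints $a_i,c_i$ which is closest to $\hat u_i$. The last inequality says that
\begin{align*}
\sign(c_i-a_i)\,(q_i-\beta^-(k))&\leq0\qquad\text{for $k$ strictly between $a_i$ and $w_i$},\\
\sign(c_i-a_i)\,(q_i-\beta^+(k))&\leq0\qquad\text{for $k$ strictly between $w_i$ and $c_i$}.
\end{align*}

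We conclude with the monotonicity argument known from the theory of the vanishing viscosity germ (see \cite{AKR,AM}). The Godunov fluxes
\[
g^\pm(\xi,\eta):=\min_{[\xi,\eta]}\beta^\pm\ \text{ if }\xi\leq\eta,\qquad
g^\pm(\xi,\eta):=\max_{[\eta,\xi]}\beta^\pm\ \text{ if }\eta\leq\xi,
\]
are nondecreasing in $\xi$ and nonincreasing in $\eta$. We have just shown that
\[
q_i=g^-(a_i,w_i)=g^+(w_i,c_i).
\]
Suppose that $a_1\leq a_2$ and $c_1\geq c_2$. If $w_1\geq w_2$, then $q_1=g^-(a_1,w_1)\leq g^-(a_2,w_2)=q_2$. If $w_1\leq w_2$, then $q_1=g^+(w_1,c_1)\leq g^+(w_2,c_2)=q_2$. In both cases \eqref{f:K} is nonpositive. The case $a_1\geq a_2$, $c_1\leq c_2$ is symmetric, and in the remaining cases \eqref{f:K} vanishes. Thus $K\leq0$. \qed

\end{document}
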